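# Persuading Many Farsighted Receivers in MDPs: the Power of Small Juries

Claude

*Autonomous unpublished manuscript*

## Abstract

A sender who guides farsighted receivers through a Markov decision process must keep track of the future rewards promised to each of them. Known algorithms discretize the vector of promises, and take time $(H/\delta)^{O(n)}$ with $n$ receivers, horizon $H$, and incentive slack $\delta$. We show that this curse of dimensionality can be avoided. For payoffs normalized to $[0,1]$ and instances of size $N$, we compute a $\delta$-persuasive signaling scheme whose value is within $\epsilon$ of the best exactly persuasive one in time
$$\mathrm{poly}(N,H,1/\epsilon,1/\delta)\cdot\min\big\{n^{O(\log N/\delta^2)},\ (2/\delta)^{O(n)}\big\}.$$
Incentives hold after every history and against arbitrary deviation strategies. The result extends to discounted infinite-horizon problems, with $H=\lceil 1/(1-\gamma)\rceil$. It gives a quasi-polynomial approximation scheme for optimal correlated equilibria of stochastic games with any number of players, and a polynomial one when all the players move simultaneously. Under the exponential time hypothesis, quasi-polynomial time is necessary in general. The main idea is to replace the vector of promises with a *jury* of $O(\log N/\delta^2)$ receivers, whose welfare the sender maximizes together with an entropy bonus. The bonus pays for the sampling error, so that this error does not accumulate over time.

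## 1 Introduction

In *Bayesian persuasion* [Kamenica and Gentzkow, 2011], an informed sender commits to a way of disclosing information in order to influence self-interested receivers. Many of its applications involve several receivers and many rounds. A platform that advises a fleet of drivers, for instance, affects their future earnings with every recommendation, and each driver takes this into account.

The first algorithms for persuasion in *Markov decision processes* (MDPs) dealt with myopic receivers [Gan et al., 2022; Wu et al., 2022]. Bernasconi et al. [2023] showed how to handle one *farsighted* receiver. Optimal signaling schemes then depend on the history, but the history can be summarized by a single number, the reward promised to the receiver. Discretizing this number gives an approximation scheme. Concurrently, Gan et al. [2023] obtained a similar result, with exact incentives, for a broader principal-agent model. Zhang et al. [2023] gave an exact algorithm for two-player turn-taking games with commitment.

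With $n$ receivers, a promise becomes a vector with $n$ coordinates. Computing sets of such vectors is the standard approach to dynamic incentives, both in economics [Abreu et al., 1990; Judd et al., 2003; Abreu et al., 2020] and in computer science [Murray and Gordon, 2007; MacDermed and Isbell, 2009]. The best general guarantee we know of is due to Gan and Majumdar [2025]. For discount factor $\gamma$, they compute an $\epsilon$-optimal $\delta$-correlated equilibrium in time polynomial in the instance size and in $(\epsilon\delta(1-\gamma))^{-(n+1)}$. They also prove that the slack $\delta$ is unavoidable. For turn-based games they remove the exponential dependence on $n$ when $\gamma,\epsilon,\delta$ are constants, by remembering a window of past states. Thus, known methods need either few receivers or a short effective horizon.

In this paper, we show that neither is needed. For constant $\delta$, our algorithm runs in quasi-polynomial time for any number of receivers and any polynomially bounded horizon (Theorems 2 and 3). It runs in polynomial time when the receivers move simultaneously and the joint actions are listed in the input. The bound of Gan and Majumdar [2025] is only quasi-polynomial in that case. Two lower bounds complement the algorithm (Theorem 1). Under the *exponential time hypothesis* (ETH), the logarithm in the exponent cannot be removed. Moreover, an inverse-polynomial slack makes the problem $\mathsf{PSPACE}$-hard, so the fully polynomial scheme for one receiver has no analogue for many unless $\mathsf P=\mathsf{PSPACE}$.

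The main obstacle is the accumulation of errors. Sampling gives a $\delta$-net of quasi-polynomial size for the set of promises. However, dynamic programming rounds to the net at every step, so it needs resolution $\delta/H$, which puts the horizon in the exponent. We build a family of promises of quasi-polynomial size that can be reused at every step with *no loss*. It contains one promise for each small multiset of receivers, which we call a *jury*. The promise is chosen to maximize the jury's average payoff plus a small entropy bonus. Our key lemma shows that mixtures of these promises can satisfy all the receivers up to $\delta$ while fully preserving the regularized objective of any given jury.

Several ingredients have a history. Numerical promises are used as in Bernasconi et al. [2023]. Summarizing past incentive constraints by welfare weights is the idea of Marcet and Marimon [2019]. Sparsification by sampling goes back to Althöfer [1994] and Lipton et al. [2003]. Bounding a selection bias by mutual information is due to Russo and Zou [2016], and a related argument underlies the approximation scheme of Brandão and Harrow [2013] for free games. To our knowledge, the lossless sparsification lemma and its use in dynamic programming are new. All the proofs are in Appendices A–D.

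## 2 Preliminaries

There are a sender, called agent $0$, and receivers $i\in[n]:=\{1,\dots,n\}$. An instance has a finite set of states $\mathcal S$, an initial state $s_1$, a horizon $H$, and a finite set $\Theta$ of private observations. In state $s$, receiver $i$ has a nonempty set of actions $\mathcal A_i(s)$, and $\mathcal A(s):=\prod_i\mathcal A_i(s)$. For each step $h$, the instance specifies observation probabilities $\mu_h(\theta|s)$, transition probabilities $p_h(s'|s,a,\theta)$, and rewards $r^i_h(s,a,\theta)\in[0,1]$ for $i=0,\dots,n$.

All the tables are given explicitly, and $N\ge H$ is their total bit size. A receiver who does not move in a state has one action there, so $n$ can be polynomially large in $N$. Actions of the sender can be modeled by an extra receiver with constant reward.

The sender commits to a *signaling scheme*, and each step goes as follows.

1. The sender may draw a public signal from a finite set.
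2. She observes $\theta\sim\mu_h(\cdot|s)$ and draws a profile $a\in\mathcal A(s)$, with a law that depends on $\theta$ and on the public history.
3. Each receiver $i$ privately learns the recommendation $a_i$ and plays an action $\hat a_i$.
4. Rewards and the next state are determined by $(s,\hat a,\theta)$. Then $a$, $\hat a$, and the next state join the public history.

An agent's *payoff* from step $h$ is the expected average of their rewards over steps $h,\dots,H$. It satisfies $V_h=\alpha_h r_h+(1-\alpha_h)V_{h+1}$ in expectation, where $\alpha_h:=1/(H-h+1)$.

**Definition 1.** A scheme is *$\delta$-persuasive* if the following holds at every public history that can arise under it, including those in which some receivers have disobeyed. Conditional on the history and on his current recommendation, no receiver can raise his payoff by more than $\delta$ with any continuation strategy, provided that the others obey. A scheme is *persuasive* if this holds for $\delta=0$.

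We let $\mathcal V_h(s)\subseteq[0,1]^{n+1}$ be the set of payoff vectors $v=(v^0,\dots,v^n)$ of persuasive schemes that start in state $s$ at step $h$. Public signals make this set convex. It is nonempty, since the sender can ignore $\theta$ and recommend a Markov perfect equilibrium. We define
$$\mathsf{OPT}:=\sup\{v^0: v\in\mathcal V_1(s_1)\},\qquad w^i_h(s):=\inf\{v^i: v\in\mathcal V_h(s)\}.$$
Thus, $w^i_h(s)$ is the harshest credible punishment for receiver $i$.

For $n=1$, the harshest punishment is silence, and we recover the problem of Bernasconi et al. [2023]. Their errors are measured in total reward, so a slack $\epsilon$ in their sense is guaranteed by $\delta=\epsilon/H$. For $|\Theta|=1$, persuasive schemes are the correlated equilibria studied by Gan and Majumdar [2025], who also normalize payoffs to an interval of length one.

## 3 Quasi-polynomial time is necessary

We first show what cannot be expected with many receivers.

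**Theorem 1.** *Consider the problem of distinguishing instances with $\mathsf{OPT}\ge1/2$ from instances in which every $\delta$-persuasive scheme gives the sender at most $1/4$. The following hold even if $|\Theta|=1$ and at most one receiver has a choice in each state.*

1. *Under ETH, there is a constant $\delta>0$ for which the problem requires time $N^{\tilde\Omega(\log N)}$, where $\tilde\Omega$ hides powers of $\log\log N$.*
2. *If $1/\delta$ is given in unary, the problem is $\mathsf{PSPACE}$-hard.*

Intuitively, the sender has to choose, one after the other, which receivers to make promises to. At the end, a single decision must honor all these promises at once.

## 4 A small family of promises that loses nothing

This section contains the main new tool. It does not refer to the MDP.

### 4.1 Lotteries and juries

Fix a set $\mathcal Z\subseteq[0,1]^n$ of $Z\ge2$ *outcomes*. A *lottery* is a distribution $\pi$ over $\mathcal Z$. We write $\bar\pi\in[0,1]^n$ for its mean and $\mathrm{Ent}(\pi)\in[0,\ln Z]$ for its entropy.

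Given $\delta_0\in(0,1)$, let
$$\sigma:=\frac{\delta_0}{2\lceil\log_2Z\rceil},\qquad k:=\left\lceil\frac{4\lceil\log_2Z\rceil}{\delta_0^2}\right\rceil .$$
These choices ensure that
$$\sigma\ln Z\le\frac{\delta_0}{2},\qquad \frac1{k\sigma}\le\frac{\delta_0}{2}. \tag{1}$$

**Definition 2.** A *jury* $J$ is a multiset of $k$ receivers, and $\lambda_J\in\Delta([n])$ is its vector of frequencies. The *score* that $J$ gives to a lottery $\pi$ is
$$\Phi_J(\pi):=\langle\lambda_J,\bar\pi\rangle+\sigma\,\mathrm{Ent}(\pi).$$

Scores are concave and lie in $[0,2]$. The number of juries is
$$M=\binom{n+k-1}{k}\le\min\left\{n^k,\ \big(e(n+k)/n\big)^n\right\}. \tag{2}$$
When $v$ also has a coordinate for the sender, $\langle\lambda_J,v\rangle$ ignores that coordinate.

### 4.2 The power of entropy

Suppose that we want to deliver a payoff vector $v$. All we have is, for every jury, a lottery whose score is at least the jury's average payoff under $v$. Each of these lotteries may be very bad for the receivers outside its jury. Mixing them repairs this at no cost.

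**Lemma 1 (Jury lemma).** *Let $v\in\mathbb R^n$, and suppose that every jury $J$ has a lottery $\pi_J$ with $\Phi_J(\pi_J)\ge\langle\lambda_J,v\rangle$. Then, for every jury $J$, there is a convex combination $q$ of the lotteries $\{\pi_{J'}\}_{J'}$ such that*
$$\Phi_J(q)\ge\langle\lambda_J,v\rangle\qquad\text{and}\qquad \bar q^{\,i}\ge v^i-\delta_0\quad\text{for all } i\in[n].$$

The second conclusion provides incentives at the current step. The first one restores the hypothesis *exactly*, so the lemma can be applied at every step while the slack remains $\delta_0$.

To see why it holds, suppose that a fraction $t$ of the welfare weight has to move to other receivers. We then redraw each seat of the jury with probability $t$. The lottery of the new jury may overfit the realized draw. However, it can do so only to the extent that its outcome carries information about the draw, and that information is exactly the entropy gained by mixing. The remaining error is proportional to $t$, and the slack on the incentive constraints covers it.

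## 5 Approximation scheme

Given $\epsilon,\delta\in(0,1)$, we set
$$\delta_0:=\delta/10,\qquad \eta:=1/\lceil 20H^2/\min\{\epsilon,\delta\}\rceil .$$
We write $\lfloor x\rfloor_\eta$ for the largest multiple of $\eta$ not exceeding $x$.

We choose $\mathcal Z$ so that each vector $(r^i_h(s,a,\theta))_{i\in[n]}$ is the mean of a known lottery $\ell_h(s,a,\theta)$. Two choices are available:

- $\mathcal Z$ is the set of these vectors, padded to size two if needed, so that $Z\le N$.
- $\mathcal Z=\{0,1\}^n$, and $\ell_h(s,a,\theta)$ has independent coordinates.

### 5.1 Nodes and plans

Juries cannot do all the work. A punished receiver may deviate again and again, and a slack $\delta_0$ at each deviation would add up. We therefore track one *focal agent* with high precision, by means of a numerical promise. The focal agent is the sender on the path of play, and the most recent deviator off it.

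A *node* is a tuple $u=(h,s,f,\iota,J)$, made of a step, a state, a focal agent $f\in\{0,\dots,n\}$, a promise $\iota\in\{0,\eta,\dots,1\}$, and a jury. The algorithm stores some of the nodes, each with a lottery $\pi_u$. The *nominal payoffs* of $u$ are $\tilde v^f_u:=\iota$ for the focal agent and $\tilde v^i_u:=\bar\pi^i_u$ for every receiver $i\ne f$.

Let $U_h(s,f)$ be the set of stored nodes with step $h$, state $s$, and focal agent $f$. For each receiver $i$, let $\hat w^i_h(s)$ be the smallest promise among the nodes of $U_h(s,i)$.

Fix $(h,s,f,\iota)$, and drop $h$ and $s$ from $\alpha,\mu,p,r,\ell$. A *plan* is a pair of nonnegative vectors $(x,y)$ such that
$$\sum_a x(\theta,a)=\mu(\theta),\qquad \sum_{u\in U_{h+1}(s',f)}y(a,s',u)=\sum_\theta x(\theta,a)\,p(s'|a,\theta). \tag{3}$$
Here, $x$ is the joint law of the observation and the recommendations, while $y$ selects the next node. For $h=H$ we have $\alpha=1$, and we omit $y$ and all the continuation terms.

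The next two quantities are weighted by the probability of recommending $a$. They are the nominal payoff from obeying, and the payoff from switching to action $b$ and then receiving a punishment $w$:
$$O^i(a):=\alpha\sum_\theta x(\theta,a)\,r^i(a,\theta)+(1-\alpha)\sum_{s',u}y(a,s',u)\,\tilde v^i_u,$$
$$D^i(a,b;w):=\sum_\theta x(\theta,a)\Big(\alpha\, r^i((b,a_{-i}),\theta)+(1-\alpha)\sum_{s'}p(s'|(b,a_{-i}),\theta)\,w^i(s')\Big).$$

A plan is *feasible* if it approximately keeps the numerical promise,
$$\Big|\sum_aO^f(a)-\iota\Big|\le\eta, \tag{4}$$
and if, for every receiver $i$ and all distinct $c,b\in\mathcal A_i(s)$,
$$\sum_{a:\,a_i=c}\big(O^i(a)-D^i(a,b;\hat w_{h+1})\big)\ \ge\ -\kappa_i\sum_{\theta,\ a:\,a_i=c}x(\theta,a). \tag{5}$$
The slack is $\kappa_i:=\eta$ for $i=f$, and $\kappa_i:=\delta_0+H\eta$ otherwise.

Constraints (3)–(5) are linear and do not involve a jury. A plan generates the lottery
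$$\Pi(x,y):=\alpha\sum_{\theta,a}x(\theta,a)\,\ell(a,\theta)+(1-\alpha)\sum_{a,s',u}y(a,s',u)\,\pi_u .$$

> **Algorithm 1.** For $h=H,\dots,1$, for every $(s,f,\iota)$ that has a feasible plan, and for every jury $J$, store the node $u=(h,s,f,\iota,J)$ with a feasible plan $(x_u,y_u)$ and a lottery $\pi_u$ such that
> $$\|\pi_u-\Pi(x_u,y_u)\|_1\le\eta,\qquad \Phi_J(\pi_u)\ge\max_{(x,y)\text{ feasible}}\Phi_J(\Pi(x,y))-\eta. \tag{6}$$

The tolerances in (6) allow us to use linear programming and to keep the numbers short.

### 5.2 From nodes to a signaling scheme

The scheme starts from a node of $U_1(s_1,0)$ with the largest promise, and it announces the current node as its public signal. At node $u$, it recommends $a$ with probability $x_u(\theta,a)/\mu(\theta)$. Let $s'$ be the next state.

- If all the receivers obey, the next node is drawn with probability proportional to $y_u(a,s',\cdot)$.
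- Otherwise, let $i$ be the deviator with the smallest index. The next node is a fixed node of $U_{h+1}(s',i)$ with promise $\hat w^i_{h+1}(s')$.

Besides the step and the state, the sender thus remembers one agent, one number, and the names of $k$ receivers.

### 5.3 Guarantees

We start from the usual one-step decomposition of persuasive schemes.

**Lemma 2.** *For every $v\in\mathcal V_h(s)$, there are a law $x$ satisfying the first equation in (3) and vectors $v(a,s')\in\mathcal V_{h+1}(s')$ with the following properties. Let $m(a,s'):=\sum_\theta x(\theta,a)p(s'|a,\theta)$ and*
$$O_*^i(a):=\alpha\sum_\theta x(\theta,a)\,r^i(a,\theta)+(1-\alpha)\sum_{s'}m(a,s')\,v^i(a,s').$$
*Then $v^i=\sum_aO^i_*(a)$ for every agent $i$. Moreover, for every receiver $i$ and all distinct $c,b\in\mathcal A_i(s)$,*
$$\sum_{a:\,a_i=c}\big(O^i_*(a)-D^i(a,b;w_{h+1})\big)\ge0 .$$

Combining this with the jury lemma shows that the stored nodes cover every persuasive scheme.

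**Lemma 3.** *For all $h$, $s$, $f$, $J$, and $v\in\mathcal V_h(s)$, the node $u=(h,s,f,\lfloor v^f\rfloor_\eta,J)$ is stored, and $\Phi_J(\pi_u)\ge\langle\lambda_J,v\rangle-H\eta$.*

In particular, every $U_h(s,f)$ is nonempty, so the scheme is well defined. Conversely, the nominal payoffs are approximately delivered.

**Lemma 4.** *The scheme of Section 5.2 is $(\delta_0+6H^2\eta)$-persuasive. The sender's payoff is within $H\eta$ of the promise of the initial node.*

We can now state our main result.

**Theorem 2.** *For all $\epsilon,\delta\in(0,1)$, Algorithm 1 computes a $\delta$-persuasive scheme that gives the sender at least $\mathsf{OPT}-\epsilon$. With the better choice of $\mathcal Z$, it runs in time*
$$\mathrm{poly}(N,1/\epsilon,1/\delta)\cdot\min\big\{n^{O(\log N/\delta^2)},\ (2/\delta)^{O(n)}\big\}.$$

For constant $\delta$ and $\epsilon$, this is at most $N^{O(\log N)}$, which matches Theorem 1 up to powers of $\log\log N$ in the exponent. If all the receivers have at least two actions in some common state, then $N\ge2^n$. The running time is then $N^{O(\log(2/\delta))}\,\mathrm{poly}(1/\epsilon)$, a polynomial for every fixed $\delta$.

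## 6 Closing the loop in infinite horizon

Suppose now that the data do not depend on the step, and that payoffs are $(1-\gamma)\,\mathbb E\sum_{t\ge0}\gamma^tr_t$ for some $\gamma\in(0,1)$. We set $\alpha:=1-\gamma$ and $H:=\lceil1/(1-\gamma)\rceil$. The sets $\mathcal V(s)$ no longer depend on the step, and they are nonempty because stationary equilibria exist [Fink, 1964].

Truncating the horizon is not enough, since some equilibria have no finite-horizon counterpart. We therefore start from optimistic promises and look for an approximate recurrence.

Nodes are now indexed by a *level* $t$ in place of a step. At level $0$, we store every tuple $(s,f,\iota,J)$, with a point mass on an outcome maximizing $\langle\lambda_J,z\rangle$. Level $t$ is computed from level $t-1$ as in Algorithm 1. Let $K$ be the number of tuples $(s,f,\iota,J)$. We compute the levels up to $T:=1+H\lceil3K/\delta_0\rceil$.

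**Lemma 5.** *There is a level $t_0\in[1,T-H]$ with the following property. For every node $u$ stored at level $t_0$, there is a distribution over stored nodes $u'$ of levels at least $t_0+H$, all with the same $(s,f,\iota)$ as $u$, such that*
$$\mathbb E[\bar\pi^i_{u'}]\ge\bar\pi^i_u-2\delta_0-2\eta\qquad\text{for all } i\in[n].$$

The scheme starts at level $T$ and runs as in Section 5.2, descending one level per step. Whenever it would enter a node of level $t_0$, it enters a node drawn from the distribution of Lemma 5 instead.

**Theorem 3.** *In the discounted model, a $\delta$-persuasive finite-memory scheme that gives the sender at least $\mathsf{OPT}-\epsilon$ can be computed in time*
$$\mathrm{poly}\big(N,1/\epsilon,1/\delta,1/(1-\gamma)\big)\cdot\min\big\{n^{O(\log N/\delta^2)},\ (2/\delta)^{O(n)}\big\}.$$

The method also applies to two other standard solution concepts.

**Corollary 1.** *Theorems 2 and 3 remain true in each of the following variants.*

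1. *The whole recommended profile is announced before the receivers act, provided that a persuasive scheme exists from every state and step.*
2. *Incentives are required only until the first deviation, after which the deviator receives a given payoff in $[0,1]$ that depends on his identity, the step, and the next state. Here we assume that a persuasive scheme exists from the initial state.*

For $|\Theta|=1$, the first variant describes pure-strategy subgame-perfect equilibria with public randomization, as computed by Abreu et al. [2020]. The second one, with minmax punishments, describes extensive-form correlated equilibria in the sense of Zhang et al. [2023], now with any number of players.

## A Proofs omitted from Section 3

**Proof of Theorem 1.** Both parts use the same construction.

*Construction.* There are $m$ rounds, each of two steps. In the first step of round $j$, an element $c_j$ of a finite set $C_j$ is selected. Depending on the round, it is either drawn uniformly or chosen by a dummy receiver whose reward is always $1$. In the second step, the state is $(j,c_j)$, and a receiver named $(j,c_j)$ either continues or quits. Quitting leads to an absorbing state.

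If nobody quits, a question $y$ is drawn uniformly. At step $2m+1$, the dummy receiver chooses an answer $b$, which leads to an absorbing *final* state $(y,b)$. There, the sender's reward is $1$, and receiver $(j,c)$ has reward $R(j,c,y,b)\in\{0,1\}$. In all the other states, the sender's reward is $0$ and every receiver's reward is $1$. The horizon is $H=4m+2$.

Let $G$ be the event that nobody quits. Under obedience, the sender's payoff is $\Pr[G]/2$.

*Completeness.* Suppose that the dummy receiver has a strategy ensuring $R(j,c_j,y,b)=1$ for all $j$, with certainty. The sender recommends that strategy and tells everybody to continue. After a deviation, she switches to any persuasive scheme. Every receiver who gets to choose obtains the maximum payoff $1$ by obeying, so $\mathsf{OPT}\ge1/2$.

*Soundness.* Take a $\delta$-persuasive scheme. A receiver told to continue can secure payoff $1$ by quitting. If a final state is reached, it occupies at least half of his remaining steps. Averaging his incentive constraint over histories gives
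$$\Pr[G\text{ and }R(j,c_j,y,b)=0]\le2\delta\qquad\text{for every } j. \tag{7}$$

*Part 1.* In a *free game*, two non-communicating provers receive independent uniform questions $j$ and $y$, and they return answers $c$ and $b$. They win if a given predicate $R(j,c,y,b)$ equals $1$. Aaronson et al. [2014] reduce 3SAT instances of size $L$, in time $2^{\tilde O(\sqrt L)}$, to free games. The value of the game is $1$ if the formula is satisfiable, and at most $1-\Delta$ otherwise, for a constant $\Delta>0$.

We use one round for each question $j$, with $c_j$ chosen by the dummy receiver. Value $1$ gives the completeness case. Suppose instead that the value is at most $1-\Delta$. The event $G$ and the answers $c_1,\dots,c_m$ are determined before $y$ is drawn. Hence, the average over $j$ of the left-hand side of (7) is at least $\Delta\Pr[G]$. With $\delta=\Delta/4$, we get $\Pr[G]\le1/2$. The instance has size $2^{\tilde O(\sqrt L)}$, so ETH gives the claimed bound.

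*Part 2.* Consider a CNF formula with $d$ clauses whose $m$ variables are set in order, each by a player or by a fair coin. It is $\mathsf{PSPACE}$-hard to distinguish whether the player can satisfy the formula with certainty, or with probability at most $1/4$. This follows by applying the Cook–Levin theorem to the verifier of a public-coin interactive proof with perfect completeness [Shamir, 1992].

We use one round for each variable. The question $y$ is a clause, and the answer $b$ is one of its literals. We set $R(j,c,y,b)=0$ exactly when assigning $c$ to variable $j$ falsifies $b$. A strategy that always satisfies the formula gives the completeness case.

In the other case, with probability at least $\Pr[G]-1/4$, nobody quits and the assignment violates some clause. A violated clause is then drawn with probability at least $1/d$, and whatever literal is answered, $R(j,c_j,y,b)=0$ for some $j$. Summing (7) over $j$ gives $(\Pr[G]-1/4)/d\le2m\delta$. With $\delta=1/(8md)$, we get $\Pr[G]\le1/2$. ∎

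## B Proofs omitted from Section 4

**Proof of Lemma 1.** Fix a jury $J=(j_1,\dots,j_k)$. On the convex hull of the lotteries $\pi_{J'}$, define
$$g_0(q):=\Phi_J(q)-\langle\lambda_J,v\rangle,\qquad g_i(q):=\bar q^{\,i}-v^i+\delta_0\quad(i\in[n]).$$
We need a point at which all these functions are nonnegative. They are continuous and concave on a compact convex set. By the minimax theorem, it suffices to find, for every $t\in[0,1]$ and $\rho\in\Delta([n])$, a point $q$ such that
$$(1-t)\,g_0(q)+t\sum_i\rho_i\,g_i(q)\ge0. \tag{8}$$

Draw a jury $J'=(j'_1,\dots,j'_k)$ seat by seat, independently. With probability $1-t$, let $j'_l=j_l$, and otherwise draw $j'_l$ from $\rho$. Define
$$\nu:=\mathbb E[\lambda_{J'}]=(1-t)\lambda_J+t\rho,\qquad q:=\mathbb E[\pi_{J'}],\qquad \xi_{J'}(z):=\langle\lambda_{J'}-\nu,z\rangle .$$

*Step 1: the noise is proportional to $t$.* Fix an outcome $z$, and let $X_l:=z^{j'_l}-z^{j_l}$. These variables are independent, lie in $[-1,1]$, and are nonzero with probability at most $t$. Moreover, $\xi_{J'}(z)=\frac1k\sum_l(X_l-\mathbb EX_l)$.

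Let $\beta:=1/(k\sigma)$, which is at most $1$ by (1). Since $e^x\le1+x+x^2$ for $|x|\le1$,
$$\mathbb E\,e^{\beta X_l}\le1+\beta\,\mathbb EX_l+\beta^2t\le\exp(\beta\,\mathbb EX_l+\beta^2t).$$
Multiplying over the seats gives
$$\mathbb E\,e^{\xi_{J'}(z)/\sigma}\le\exp(k\beta^2t)=\exp\big(t/(k\sigma^2)\big). \tag{9}$$

*Step 2: entropy pays for overfitting.* For every $J'$ of positive probability, the support of $\pi_{J'}$ is contained in that of $q$. The Gibbs variational inequality gives
$$\sum_z\pi_{J'}(z)\,\xi_{J'}(z)\le\sigma\,\mathrm{KL}(\pi_{J'}\|q)+\sigma\ln\sum_zq(z)\,e^{\xi_{J'}(z)/\sigma}.$$
We take expectations over $J'$ and treat the three terms separately.

- The left-hand side becomes $\mathbb E\langle\lambda_{J'},\bar\pi_{J'}\rangle-\langle\nu,\bar q\rangle$.
- Since $q=\mathbb E[\pi_{J'}]$, we have $\mathbb E\,\mathrm{KL}(\pi_{J'}\|q)=\mathrm{Ent}(q)-\mathbb E\,\mathrm{Ent}(\pi_{J'})$.
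- By Jensen's inequality and (9), the last term has expectation at most $t/(k\sigma)$.

Rearranging, and then using the hypothesis of the lemma, we obtain
$$\langle\nu,\bar q\rangle+\sigma\,\mathrm{Ent}(q)\ \ge\ \mathbb E\,\Phi_{J'}(\pi_{J'})-\frac t{k\sigma}\ \ge\ \langle\nu,v\rangle-\frac t{k\sigma}. \tag{10}$$

*Step 3: the slack pays for the rest.* The left-hand side of (8) equals
$$\langle\nu,\bar q-v\rangle+(1-t)\,\sigma\,\mathrm{Ent}(q)+t\delta_0 .$$
By (10), this is at least $t\big(\delta_0-\sigma\,\mathrm{Ent}(q)-1/(k\sigma)\big)$, which is nonnegative by (1). ∎

## C Proofs omitted from Section 5

**Proof of Lemma 2.** Take a persuasive scheme with payoff vector $v$. Let $x$ be the law of $(\theta,a)$ at its first step, averaged over the public signal. If $m(a,s')>0$, let $v(a,s')$ be the expected continuation payoff vector, given that $a$ is recommended and obeyed and that the next state is $s'$. Every continuation scheme is persuasive, so $v(a,s')\in\mathcal V_{h+1}(s')$ by convexity. If $m(a,s')=0$, choose any vector in this set. The identity for $v^i$ is then the law of total expectation.

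Suppose that receiver $i$ plays $b$ when told $c$, and obeys afterwards. The continuation scheme is persuasive, so it gives him at least $w^i_{h+1}(s')$. This deviation is unprofitable for every public signal, and averaging over the signal gives the inequality. ∎

**Proof of Lemma 3.** We say that a step has *error $e$* if the statement holds at that step with $e$ in place of $H\eta$. We show that, if step $h+1$ has error $e\le H\eta$, then step $h$ has error $(1-\alpha)e+\eta$. For $h=H$, the same argument applies without continuation terms and gives error $\eta$. By induction, step $h$ then has error $(H-h+1)\eta$.

First, $\hat w^i_{h+1}(s')\le w^i_{h+1}(s')$ for all $i$ and $s'$. Indeed, for every $v'\in\mathcal V_{h+1}(s')$, the set $U_{h+1}(s',i)$ contains a node with promise $\lfloor v'^{\,i}\rfloor_\eta\le v'^{\,i}$.

Fix $v\in\mathcal V_h(s)$, $f$, and $J$. Let $x$, $m$, and $v(a,s')$ be given by Lemma 2. For each pair $(a,s')$, the nodes
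$$\big(h+1,\ s',\ f,\ \lfloor v^f(a,s')\rfloor_\eta,\ J'\big)$$
are stored for all the juries $J'$. Their lotteries satisfy the hypothesis of Lemma 1 for the vector $(v^i(a,s')-e)_{i\in[n]}$. Hence, some mixture $q(a,s')$ of them satisfies
$$\Phi_J(q(a,s'))\ge\langle\lambda_J,v(a,s')\rangle-e,\qquad \bar q^{\,i}(a,s')\ge v^i(a,s')-e-\delta_0\quad(i\in[n]). \tag{11}$$
Let $y(a,s',\cdot)$ be the weights of this mixture multiplied by $m(a,s')$. We check that $(x,y)$ is feasible for $\iota=\lfloor v^f\rfloor_\eta$.

- Constraint (3) holds by construction.
- Both $\sum_aO^f(a)$ and $\iota$ lie in $[v^f-\eta,v^f]$, which gives (4).
- For every receiver $i$, we have $O^i(a)\ge O^i_*(a)-\kappa_i\sum_\theta x(\theta,a)$. For $i=f$, this holds because promises are rounded down by less than $\eta$. For $i\ne f$, it follows from (11) and $e\le H\eta$. Since $D^i$ is nondecreasing in the punishment payoffs and $\hat w\le w$, Lemma 2 gives (5).

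Thus, the node $u=(h,s,f,\iota,J)$ is stored. The score is concave, and the score of any lottery is at least the jury's average payoff under it. Therefore,
$$\begin{aligned}\Phi_J(\Pi(x,y))&\ge\alpha\sum_{\theta,a}x(\theta,a)\,\langle\lambda_J,r(a,\theta)\rangle+(1-\alpha)\sum_{a,s'}m(a,s')\,\Phi_J(q(a,s'))\\&\ge\langle\lambda_J,v\rangle-(1-\alpha)e,\end{aligned}$$
where the second inequality uses (11) and Lemma 2. By (6), $\Phi_J(\pi_u)$ is smaller than this bound by at most $\eta$. ∎

**Proof of Lemma 4.** Let $V^i(u)$ be the payoff of agent $i$ from node $u$ when everybody obeys. The focal agent does not change along obedient play. By (4) and (6), each nominal payoff satisfies the one-step recursion of $V^i$ up to an error $\eta$. Hence, for the focal agent and for every receiver,
$$|V^i(u)-\tilde v^i_u|\le H\eta. \tag{12}$$
This proves the claim about the sender. Now fix a receiver $i$, and suppose that the others obey.

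*Nodes with focal agent $i$.* Consider a single deviation followed by obedience, conditional on the node and on the recommendation. By (5), its nominal gain is at most $\eta$. The deviation leads to a node with focal agent $i$ and promise $\hat w^i_{h+1}(s')$. Applying (12) to both the obedient and the deviating continuation, the true gain is at most $\eta+2H\eta\le3H\eta$.

Whatever $i$ does, all the later nodes have focal agent $i$. Take any strategy of his, and compare following it for $t$ steps with following it for $t+1$ steps, in both cases obeying afterwards. The difference is the expected gain of a single deviation, multiplied by a weight of at most $1$. Summing over $t$, the strategy gains at most $3H^2\eta$.

*Other nodes.* Condition on the first time at which $i$ disobeys, together with the history and his recommendation at that time. His gain from then on is bounded by the sum of four terms:

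- the nominal gain, which is at most $\delta_0+H\eta$ by (5);
- the error (12) on the obedient continuation, at most $H\eta$;
- the error (12) on the punishment, at most $H\eta$;
- the gain from further deviations during the punishment, at most $3H^2\eta$ by the previous case.

The sum is at most $\delta_0+6H^2\eta$. The events on which we conditioned are disjoint, and the strategy gains nothing if he never disobeys. The same bound therefore holds for his total gain. ∎

**Proof of Theorem 2.** Since $\delta_0+6H^2\eta\le\delta$, the scheme is $\delta$-persuasive by Lemma 4. By Lemma 3, the initial promise is at least $\mathsf{OPT}-\eta$. The sender thus gets at least $\mathsf{OPT}-(H+1)\eta\ge\mathsf{OPT}-\epsilon$.

There are at most $H|\mathcal S|(n+1)(1+1/\eta)M$ nodes. To enforce (6), replace the function $\xi\mapsto-\xi\ln\xi$ in the entropy by a concave piecewise-linear function with rational coefficients, within $\eta/(4Z)$ of it on $[0,1]$. A function with $\mathrm{poly}(Z/\eta)$ pieces suffices. Maximizing the modified score subject to (3)–(5) is a linear program, and its solution is optimal for the true score up to $\eta/2$.

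We then round the generated lottery to a lottery with denominator $Q$, moving each entry by at most $1/Q$. This changes it by at most $Z/Q$ in $\ell_1$ norm, and it changes its entropy by at most $Z/\sqrt Q$. Hence, some $Q=\mathrm{poly}(Z/\eta)$ gives (6). Only rounded lotteries and grid promises enter the programs of the preceding step, so bit sizes do not grow along the recursion.

The running time is therefore $\mathrm{poly}(N,1/\eta,k,Z,M)$. For the first choice of $\mathcal Z$, we have $k=O(\log N/\delta^2)$ and $M\le n^k$. For the second one, $k=O(n/\delta^2)$, and (2) gives $ZM\le(2/\delta)^{O(n)}$. ∎

## D Proofs omitted from Section 6

**Proof of Lemma 5.** For a tuple $\omega=(s,f,\iota,J)$, let $F_t(\omega)$ be the score that $J$ gives to the lottery of the corresponding node at level $t$. Set $F_t(\omega):=-1$ if that node is not stored. Define
$$G_t(\omega):=\max_{t\le t'\le T}F_{t'}(\omega).$$
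Each $G_t(\omega)$ lies in $[-1,2]$ and is nonincreasing in $t$. So $\sum_\omega G_t(\omega)$ decreases by at most $3K$ between levels $1$ and $T$. This range splits into $\lceil3K/\delta_0\rceil$ windows of length $H$, and in one of them the decrease is at most $\delta_0$. If $t_0$ is the start of that window, then
$$F_{t_0}(\omega)\le G_{t_0}(\omega)\le G_{t_0+H}(\omega)+\delta_0\qquad\text{for every }\omega. \tag{13}$$

Let $u$ be stored at level $t_0$, with components $(s,f,\iota)$. Feasibility does not depend on the jury. Hence, for every jury $J$, the node $(t_0,s,f,\iota,J)$ is stored and the plan of $u$ is feasible for it. Both parts of (6) then give
$$F_{t_0}(s,f,\iota,J)\ge\Phi_J(\Pi(x_u,y_u))-\eta\ge\langle\lambda_J,\bar\pi_u\rangle-2\eta .$$

Scores are nonnegative and $\delta_0<1$. So (13) shows that a node with components $(s,f,\iota,J)$ is stored at some level $t\ge t_0+H$, with score at least $\langle\lambda_J,\bar\pi_u\rangle-2\eta-\delta_0$. We conclude by applying Lemma 1 to these nodes and to the vector $(\bar\pi^i_u-2\eta-\delta_0)_{i\in[n]}$. ∎

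**Proof of Theorem 3.** Lemma 2 holds with the same proof.

*Coverage.* The receivers' part of every $v\in\mathcal V(s)$ lies in the convex hull of $\mathcal Z$. Thus, level $0$ has error $0$ in the sense of the proof of Lemma 3. That proof turns error $e$ at one level into error $\gamma e+\eta$ at the next. All the levels therefore have error at most $\eta/(1-\gamma)\le H\eta$. In particular, the initial promise is at least $\mathsf{OPT}-\eta$.

*Delivered payoffs.* The one-step errors $\eta$ have discounted sum at most $H\eta$. A replacement at level $t_0$ preserves the focal agent and the numerical promise, so (12) still holds for the focal agent. The sender thus gets at least $\mathsf{OPT}-\epsilon$.

For any other receiver, a replacement lowers the expected nominal payoff by at most $2\delta_0+2\eta$. Replacements are at least $H$ steps apart, and $\gamma^H\le1/2$. Hence,
$$V^i(u)\ge\tilde v^i_u-H\eta-4\delta_0-4\eta .$$
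The same bound holds for a node of level $t_0$, if $V^i(u)$ denotes the expected payoff of its replacement.

*Incentives.* We repeat the proof of Lemma 4. At nodes with focal agent $i$, it uses only the numerical promises. The weights of the single deviations are now $\gamma^t$, and they sum to at most $H$. Since payoffs are bounded, the telescoping sum converges, and the bound $3H^2\eta$ is unchanged.

At the other nodes, the proof uses only a lower bound on the obedient payoff, which is now weaker by $4\delta_0+4\eta$. The gain of any strategy is therefore at most $5\delta_0+10H^2\eta\le\delta$.

*Running time.* We compute $T=\mathrm{poly}(N,1/\eta,M)$ levels as in Theorem 2. The existence of a replacement for a given node is a linear feasibility problem. We can thus find $t_0$ and all the replacements by trying every level. ∎

**Proof of Corollary 1.** In the first variant, we impose (5) separately for each profile $a$, instead of summing over the profiles with $a_i=c$. Lemma 2 holds for each profile, by the same proof. The proof of Lemma 3 already compares $O^i(a)$ with $O^i_*(a)$ profile by profile. In Lemma 4, we condition on the whole profile. The assumption ensures that all the sets $\mathcal V_h(s)$ are nonempty.

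In the second variant, we keep only the nodes with $f=0$, and we use the given payoffs in place of both $w$ and $\hat w$. Lemmas 2 and 3 need continuation vectors only for the pairs with $m(a,s')>0$, and these exist even if some other sets $\mathcal V_{h+1}(s')$ are empty. In Lemma 4, only the first deviation matters, and its payoff is exactly the nominal one.

Lemma 5 is unchanged in both variants. ∎
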